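\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\HN}{H_N^{\bot}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The Sharp Compression Threshold for Bounded Semigroup Wellposedness of a Compressible Flow Structure Interaction with Material Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a viscous compressible flow, linearized about an ambient field $\UU$ and coupled to a clamped plate through a material derivative. Its semigroup is known to be bounded on a subspace of codimension one when $\UU$, $\dv\UU$ and the $C^2$-norm of $\UU$ on the plate are all small. We prove boundedness when $\UU$ is small in $L^\infty$ only and $\dv\UU\geq-2/(2\nu+\lambda)$, where $\nu,\lambda$ are the viscosity coefficients. Above this threshold the decay is exponential. The constant is optimal, and examples show that neither the amplitude bound nor the geometric assumption can be dropped. For fields of any size we show that the semigroup is a compact perturbation of a damped transport semigroup. On arbitrary Lipschitz domains we prove generation without any smallness, and exponential decay for a class of large fields.

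\vskip.3cm\noindent\textbf{Key terms:} Flow-structure interaction, compressible flows, bounded semigroup, exponential stability, effective viscous flux
\end{abstract}

\section{Introduction}

An ambient flow which compresses a gas concentrates density disturbances and so increases their energy. Pressure, acting against viscosity, spreads them out again. In this work we find the exact point of balance between these two effects for a linearized flow-structure interaction (FSI) model from aeroelasticity.

The gas fills a bounded, connected Lipschitz domain $\OO\subset\{x\in\mathbb{R}^3:x_3<0\}$ with outward normal $\nn$. We write $\partial\OO=\overline S\cup\overline\Omega$, where the wall $S$ and the plate $\Omega$ are disjoint and relatively open, and $\Omega$ is a Lipschitz domain in the plane $x_3=0$. Let $\UU$ be the ambient field and put $b=[U_1,U_2]|_\Omega$. The model, taken from \cite{G}, governs the pressure $p$, the velocity $u$ and the plate variables $w_1,w_2$:
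\begin{align}
&\left\{\begin{array}{ll}
p_t+\dv(p\UU)+\dv u=0&\text{in }\OO,\\
u_t+\UU\cdot\nabla u-\dv\sigma(u)+\eta u+\nabla p=0&\text{in }\OO,\\
(\sigma(u)\nn-p\nn)_{\rm tan}=0&\text{on }\partial\OO,\\
u\cdot\nn=0\ \text{ on }S,\qquad u\cdot\nn=w_2+b\cdot\nabla w_1&\text{on }\Omega,
\end{array}\right.\label{flow}\\
&\left\{\begin{array}{ll}
\partial_tw_1=w_2+b\cdot\nabla w_1&\text{in }\Omega,\\
\partial_tw_2+\Delta^2w_1+[2\nu\partial_{3}u_3+\lambda\dv u-p]_\Omega=0&\text{in }\Omega,\\
w_1=0,\quad\nabla w_1=0&\text{on }\partial\Omega.
\end{array}\right.\label{plate}
\end{align}
Here $\sigma(u)=2\nu\epsilon(u)+\lambda(\dv u)I_3$, $\epsilon(u)$ is the symmetric gradient, $\nu,\eta>0$ and $\lambda\geq0$. We set
\[
\kappa=\frac1{2\nu+\lambda},\qquad\mathbf V_0=\{\chi\in\mathbf H^1(\OO):\chi\cdot\nn=0\text{ on }\partial\OO\}.
\]
All ambient fields are real and \emph{admissible}, which means that
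\[
\UU\in\mathbf V_0\cap\mathbf L^\infty(\OO),\qquad\dv\UU\in L^\infty(\OO),\qquad\dv b\in L^\infty(\Omega).
\]
This class contains that of \cite{G}, where $b\in C^2(\overline\Omega)$. The finite energy space, with its natural Hilbert norm, and its zero mass subspace are
\[
\HH=L^2(\OO)\times\mathbf L^2(\OO)\times H_0^2(\Omega)\times L^2(\Omega),\qquad
\HN=\Big\{[p,u,w_1,w_2]\in\HH:\int_\OO p+\int_\Omega w_1=0\Big\},
\]
where $H^2_0(\Omega)$ is normed by $\|\Delta\cdot\|_{L^2}$. The following assumption is used only where we say so.

\begin{condition}\label{cond}
(i) Outside a compact set $\Sigma$ of finite length, $\partial\OO$ is of class $C^2$ and its shape operator $K=\nabla_{\rm tan}\nn$ is bounded.

(ii) Every weak solution of $\Delta\psi=f\in L^2(\OO)$, $\partial_\nn\psi=0$, belongs to $H^2(\OO)$.
\end{condition}

Part (ii) holds for convex domains and for $C^2$ domains \cite{Gr}. It is also the elliptic regularity which \cite{G} draws from its curvilinear polyhedra with convex edges and corners; see \cite{Da}. Such a polyhedron satisfies (i) when its faces are $C^2$ up to their boundaries.

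\subsection{Literature}

Chueshov \cite{Ch} proved wellposedness and exponential decay for $\UU=0$. Avalos, Geredeli and Webster obtained semigroup generation for $\UU\in\mathbf H^3(\OO)$, first with pure velocity matching \cite{AGW1} and then with a material derivative \cite{AGW2}. For the model \emph{without} material derivative, exponential decay is proved in \cite{AG,Gtime}; in \cite{AG} the field is solenoidal and of any size.

The closest work is that of Geredeli \cite{G}. Its main theorem states that, on the polyhedra just mentioned, \eqref{flow}--\eqref{plate} generates a bounded semigroup on $\HN$ provided that
\[
\|\UU\|_*=\|\UU\|_{L^\infty(\OO)}+\|\dv\UU\|_{L^\infty(\OO)}+\|b\|_{C^2(\overline\Omega)}
\]
is sufficiently small. The sequel \cite{Gstrong} adds the Oseen term $u\cdot\nabla\UU$ and proves strong stability, again for small $\|\UU\|_*$. We ask how much of this smallness is really needed.

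Several of our tools come from elsewhere. The relaxation of the density at rate $\kappa$ is expressed by the effective viscous flux of Hoff and Lions \cite{Ho,Li}, and our corrector $\Lambda$ adapts the effective velocity of Haspot \cite{Ha} to the plate. The essential spectrum of the uncoupled linearized operator is studied in \cite{FFMM}. That the flow acts on the plate like a fractional damping is in the spirit of \cite{CT}.

\subsection{Challenges encountered and Novelty}

\textbf{(a)} \textit{The optimal bound on the divergence.} We replace smallness of $\dv\UU$ by the one-sided condition $\dv\UU\geq-2\kappa$, which is sharp. At the endpoint there may be no decay in $L^2$ to perturb from. We use instead that transport conserves the $L^1$-norm, so that the pressure still decays in $L^q$ for $q<2$. Its effect on the other variables can be estimated in this weaker norm.

\medskip\noindent\textbf{(b)} \textit{No smallness of derivatives on the plate.} A resolvent estimate for the plate velocity controls the material derivative by $\|b\|_{L^\infty}$ alone. The third term of $\|\UU\|_*$ therefore disappears.

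\medskip\noindent\textbf{(c)} \textit{Large fields.} For every $\UU$ we identify the semigroup up to a compact operator. We also show that boundedness can fail for a smooth solenoidal field, in contrast with the model of \cite{AG}.

\medskip\noindent\textbf{(d)} \textit{Geometry.} For small $\|\UU\|_*$ we obtain exponential decay on every Lipschitz domain. The value $2\kappa$, however, is no longer a valid threshold in the presence of a reentrant edge.

\subsection{Notation}

Spaces are complex and dual spaces consist of antilinear functionals. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm on $\OO$ or $\Omega$, $\langle\cdot,\cdot\rangle_{\partial\OO}$ for the boundary product, and $\|\cdot\|_q$ for the $L^q$-norm. The mean of $p$ over $\OO$ is $p_\OO$. Repeated indices are summed. Constants $c,C$ depend only on $\OO,\Omega,\nu,\lambda,\eta$, while $C_\UU$ may also depend on $\UU$. We put $A=1+\|\UU\|_\infty$.

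\subsection{Plan of the paper}

Section 2 constructs the semigroup and the corrector. Section 3 states and proves the theorems. The Appendix contains the quoted results and some auxiliary proofs.

\section{Functional Setting and Preliminaries}

Let $Tp=-\dv(p\UU)$, with $D(T)=\{p\in L^2(\OO):\dv(p\UU)\in L^2(\OO)\}$. The next lemma is proved in the Appendix.

\begin{lemma}\label{transport}
For $p\in D(T)$ and $\varphi\in H^1(\OO)$,
\begin{equation}\label{Tid}
(Tp,\varphi)=(p\UU,\nabla\varphi),\qquad\re(Tp,p)=-\frac12\int_\OO\dv\UU\,|p|^2.
\end{equation}
The operator $T$ generates a $C_0$-semigroup on $L^2(\OO)$, and $\|e^{Tt}p\|_1=\|p\|_1$ for real $p$.
\end{lemma}

The central quantity of this paper is the norm of the damped transport semigroup,
\[
m(t)=e^{-\kappa t}\|e^{Tt}\|_{\mathcal L(L^2(\OO))}.
\]
By \eqref{Tid},
\begin{equation}\label{md}
\dv\UU\geq-d\quad\Longrightarrow\quad m(t)\leq e^{(d/2-\kappa)t}.
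\end{equation}
If $\UU$ is smooth, with flow $\Phi_s$ on $\OO$, the method of characteristics gives
\begin{equation}\label{mflow}
m(t)=\sup_{x\in\OO}\exp\Big(-\frac12\int_0^t\big[\dv\UU(\Phi_s(x))+2\kappa\big]\,ds\Big).
\end{equation}

As in \cite[Remark 1]{G}, we pass to the unknowns $w=w_1$ and $v=w_2+b\cdot\nabla w_1$, and write $y=[p,u,w,v]$. This is an isomorphism of $\HH$ preserving $\HN$, so it does not affect generation, boundedness or decay. Put $\gamma\chi=\chi\cdot\nn|_\Omega$ and
\begin{gather*}
\VV=\{\chi\in\mathbf H^1(\OO):\chi\cdot\nn=0\text{ on }S,\ \gamma\chi\in H_0^2(\Omega)\},\\
\mathcal Y=\{y\in\HH:u\in\VV,\ v=\gamma u\},\qquad\|y\|_+=\|y\|_\HH+\|u\|_{H^1}.
\end{gather*}
The space $\VV$ carries the graph norm of $\gamma$. There is a lifting $E$, bounded from $L^2(\Omega)$ to $\mathbf L^2(\OO)$ and from $H_0^1(\Omega)$ to $\mathbf H^1(\OO)$, with $E\zeta=\zeta\nn$ on $\Omega$ and $E\zeta=0$ on $S$. To obtain it, extend $\zeta e_3$ by zero to $\partial\OO$, localize to graph charts, continue each piece constantly in the graph direction, and cut off. Define
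\begin{align*}
a(u,\chi)&=(\sigma(u),\epsilon(\chi))+\eta(u,\chi),\\
Q(y,\chi)&=a(u,\chi)+(\UU\cdot\nabla u,\chi)-(p,\dv\chi)+(\Delta w,\Delta\gamma\chi)-(b\cdot\nabla v,\gamma\chi).
\end{align*}
Korn's inequality gives $a(u,u)\geq c\|u\|_{H^1}^2$.

For $\vartheta\in\{0,1\}$, we say that $\GG_\vartheta y=[p^*,u^*,w^*,v^*]\in\HH$ if $y\in\mathcal Y$, $\vartheta p\in D(T)$ and
\[
p^*=T(\vartheta p)-\dv u,\qquad w^*=v,\qquad(u^*,\chi)+(v^*,\gamma\chi)=-Q(y,\chi)\quad(\chi\in\VV).
\]
Test fields in $C_0^\infty(\OO)$, in $\mathbf V_0$ and in $EH_0^2(\Omega)$ give, in turn, the flow equation, the slip condition and the plate equation, and $\VV=\mathbf V_0+EH_0^2(\Omega)$. Thus $\GG:=\GG_1$ is the operator $\mathcal A+B$ of \cite{G} in the new unknowns. The auxiliary operator $\GG_0$ omits the transport of pressure.

Given data $[f,g,\ell]\in L^2(\OO)\times H_0^2(\Omega)\times[\mathbf H^1(\OO)]'$, the \emph{static problem} is to find $y\in\mathcal Y$ with $\vartheta p\in D(T)$ and
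\begin{equation}\label{static}
\begin{gathered}
zp-T(\vartheta p)+\dv u=f,\qquad zw-v=g,\\
z(u,\chi)+z(v,\gamma\chi)+Q(y,\chi)=\ell(\chi)\quad(\chi\in\VV).
\end{gathered}
\end{equation}
The equation $(z-\GG_\vartheta)y=[f,u^*,g,v^*]$ is the case $\ell(\chi)=(u^*,\chi)+(v^*,\gamma\chi)$.

\begin{lemma}\label{gen}
For every admissible $\UU$, the operator $\GG_\vartheta$ generates a $C_0$-semigroup on $\HH$ which leaves $\HN$ invariant. For large real $z$, problem \eqref{static} has a unique solution, depending boundedly on the data.
\end{lemma}

\begin{proof}
The pairs $[\chi,\gamma\chi]$ are dense in $\mathbf L^2(\OO)\times L^2(\Omega)$, so $\GG_\vartheta$ is single valued. Taking $\chi=u$ and using \eqref{Tid}, we get
\begin{equation}\label{energy}
\begin{gathered}
\re(\GG_\vartheta y,y)_\HH=-a(u,u)+I(y),\\
I(y)=-\frac\vartheta2\int_\OO\dv\UU\,|p|^2-\re(\UU\cdot\nabla u,u)+\re(b\cdot\nabla v,v).
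\end{gathered}
\end{equation}
The last two terms of $I$ add up to $\frac12\int_\OO\dv\UU|u|^2-\frac12\int_\Omega\dv b\,|v|^2$. Hence $\GG_\vartheta-z$ is dissipative for large $z>0$.

For such $z$, insert $p=(z-\vartheta T)^{-1}(f-\dv u)$ and $w=(\gamma u+g)/z$ into the last equation of \eqref{static}. This produces the terms $((z-\vartheta T)^{-1}\dv u,\dv\chi)$ and $z^{-1}(\Delta\gamma u,\Delta\gamma\chi)$. The first has nonnegative real part when $\chi=u$, so the resulting form is bounded and coercive on $\VV$. The Lax--Milgram and Lumer--Phillips theorems now apply; density of the domain is automatic in a Hilbert space. Finally $\int_\OO p^*+\int_\Omega w^*=0$ by \eqref{Tid}, so the mass is conserved.
\end{proof}

We write $Z(t)=e^{\GG t}|_{\HN}$.

We next attach to each pressure the velocity and displacement which balance it to leading order. Let $\psi=\Psi p$ be the mean zero solution of
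\[
\Delta\psi=\kappa(p-p_\OO)\ \text{ in }\OO,\qquad\partial_\nn\psi=0\ \text{ on }\partial\OO.
\]
By Lax--Milgram, $\Psi:L^{6/5}(\OO)\to H^1(\OO)$ is bounded. The Riesz theorem on the mean zero subspace of $H_0^2(\Omega)$ gives $Wp\in H^2_0(\Omega)$ and a number $c_p$ with
\begin{equation}\label{W}
\begin{gathered}
\int_\Omega Wp=0,\qquad(\Delta Wp,\Delta\zeta)=2\nu(\psi|_\Omega,\Delta\zeta)+c_p(1,\zeta)\quad(\zeta\in H_0^2(\Omega)),\\
\|\Delta Wp\|+|c_p|\leq C\|\psi\|_{L^2(\Omega)}.
\end{gathered}
\end{equation}
The corrector is $\Lambda p=[p,\nabla\Psi p,Wp,0]$.

\begin{lemma}\label{corr}
Let Condition \ref{cond} hold and let $p\in L^2(\OO)$, $\psi=\Psi p$. Then $\Lambda p\in\mathcal Y$, $\|\Lambda p\|_+\leq C\|p\|$, and for $\chi\in\VV$
\begin{gather*}
Q(\Lambda p,\chi)=(\UU\cdot\nabla\nabla\psi,\chi)+\rho_p(\chi),\\
\rho_p(\chi):=\eta(\nabla\psi,\chi)-2\nu\langle K\nabla\psi,\chi\rangle_{\partial\OO}+(c_p-p_\OO)(1,\gamma\chi).
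\end{gather*}
\end{lemma}

\begin{proof}
By the closed graph theorem $\|\psi\|_{H^2}\leq C\|p\|$, and so $\nabla\psi\in\mathbf V_0$. Lemma \ref{null} of the Appendix and an integration by parts on $\Omega$ give
\[
(\sigma(\nabla\psi),\epsilon(\chi))=(2\nu+\lambda)(\Delta\psi,\dv\chi)-2\nu(\psi|_\Omega,\Delta\gamma\chi)-2\nu\langle K\nabla\psi,\chi\rangle_{\partial\OO}.
\]
The first term on the right equals $(p,\dv\chi)-p_\OO(1,\gamma\chi)$. The second is cancelled in $Q$ by \eqref{W}.
\end{proof}

\section{Bounded Semigroup Wellposedness}

Our main result is the following.

\begin{theorem}\label{main}
Let Condition \ref{cond} hold. There is $\varepsilon_0>0$, depending only on $\OO,\Omega,\nu,\lambda,\eta$, such that $\sup_{t\geq0}\|Z(t)\|<\infty$ for every admissible $\UU$ with
\[
\|\UU\|_\infty\leq\varepsilon_0\qquad\text{and}\qquad\dv\UU\geq-\frac2{2\nu+\lambda}\quad\text{a.e. in }\OO.
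\]
If moreover $\operatorname{ess\,inf}\dv\UU>-2/(2\nu+\lambda)$, then $Z$ is exponentially stable.
\end{theorem}

By \eqref{md}, this follows from the case $M=1$ of part (ii) of the next theorem.

\begin{theorem}\label{crit}
Let Condition \ref{cond} hold.

(i) For every admissible $\UU$ and every $t>0$, the operator
\[
e^{\GG t}-\operatorname{diag}\big(e^{(T-\kappa)t},0,0,0\big)
\]
is compact on $\HH$, and $\|Z(t)\|\geq m(t)$.

(ii) There is $\varepsilon_0>0$, independent of $\UU$, with the following property. Suppose that for some $M\geq1$
\[
m(t)\leq Me^{\kappa t/100}\quad(t\geq0),\qquad M^3\|\UU\|_\infty\leq\varepsilon_0.
\]
Then $Z$ is bounded if and only if $m$ is bounded, and $Z$ is exponentially stable if and only if $m(t)\to0$.
\end{theorem}

None of the three hypotheses of Theorem \ref{main} can be omitted.

\begin{theorem}\label{sharp}
(i) Let Condition \ref{cond} hold. For all $d,\varepsilon>0$ there is $\UU\in C_0^\infty(\OO)^3$ with $\|\UU\|_\infty\leq\varepsilon$, $\dv\UU\geq-d$ and $\|Z(t)\|\geq e^{(d/2-\kappa)t}$. Thus boundedness fails for $d>2\kappa$, and exponential stability fails for $d=2\kappa$.

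(ii) For any $\OO$ and any $z_0,\varepsilon>0$ there is an admissible $\UU\in C^\infty(\overline\OO)^3$ with $\dv\UU=0$ such that $\GG|_{\HN}$ has an eigenvalue $z$ with $|z-z_0|<\varepsilon$.

(iii) Suppose that, near a point of $S$, the domain $\OO$ coincides with a wedge of opening $\omega\in(\pi,2\pi)$ whose edge passes through that point. Then there is $d<2\kappa$ such that, for every $\varepsilon>0$, $Z$ is unbounded for some smooth admissible $\UU$ with $\|\UU\|_\infty\leq\varepsilon$ and $\dv\UU\geq-d$.
\end{theorem}

The last theorem needs no geometric condition. Either of its cases contains the boundedness theorem of \cite{G}, and case (b) allows any amplitude.

\begin{theorem}\label{lip}
There is $c_0\in(0,1]$, independent of $\UU$, such that $\|Z(t)\|\leq C_\UU e^{-c_0t/A^2}$ whenever
\[
\text{(a) }\ \|\UU\|_\infty\leq c_0\ \text{ and }\ \dv\UU\geq-c_0,\qquad\text{or}\qquad
\text{(b) }\ A^2\|\dv\UU\|_\infty+\|\dv b\|_\infty\leq c_0.
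\]
\end{theorem}

\begin{remark}
By Theorem \ref{crit}(i), the essential growth bound of $Z$ equals $\lim t^{-1}\log m(t)$ for fields of any size. If this number is positive, $Z$ is unbounded. If it is negative, $Z$ is quasi-compact, and it is bounded exactly when its generator's finitely many eigenvalues in $\re z\geq0$ are imaginary and semisimple \cite[Section V.3]{EN}. The numbers $3$ and $100$ in Theorem \ref{crit}(ii) are not optimized, and we do not know whether the dependence of the amplitude bound on $M$ can be removed.
\end{remark}

\subsection{Estimates for the Static Problem}

For a solution of \eqref{static} we write
\[
N=\|f\|+\|\Delta g\|+\|\ell\|,\qquad X=\|y\|_++N.
\]
We begin with the estimate that controls the material derivative.

\begin{lemma}\label{hidden}
If $\|\UU\|_\infty\leq1$, then every solution of \eqref{static}, for any $z\in\mathbb C$, satisfies
\[
\|\nabla v\|\,(\|v\|+\|w\|)\leq CX^2.
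\]
\end{lemma}

\begin{proof}
Let $r=|z|$. Since $\|\Delta v\|\leq(1+r)X$, we may assume that $r$ is large. The inequality $\|\nabla\zeta\|^2\leq\|\zeta\|\|\Delta\zeta\|$ on $H_0^2(\Omega)$ gives the preliminary bound $\|\nabla v\|\leq Cr^{1/2}X$.

For $\chi\in\mathbf H_0^1(\OO)$, \eqref{static} gives $|(u,\chi)|\leq Cr^{-1}X\|\chi\|_{H^1}$. Lemma \ref{interp}, with $j=s=1$ and $k=r^{1/2}$, then yields $\|u\|\leq Cr^{-1/2}X$. Now take $\chi=E\zeta$ and insert $w=(v+g)/z$. Using these two bounds and $\|\nabla\zeta\|\leq r^{1/2}\|\zeta\|+r^{-1/2}\|\Delta\zeta\|$, we obtain
\begin{equation}\label{h1}
|z(v,\zeta)+z^{-1}(\Delta v,\Delta\zeta)|\leq CX\big(r^{1/2}\|\zeta\|+r^{-1/2}\|\Delta\zeta\|\big)\qquad(\zeta\in H_0^2(\Omega)).
\end{equation}
The choice $\zeta=v$ and Young's inequality give
\begin{equation}\label{h2}
\|\Delta v\|\leq C(r\|v\|+r^{1/2}X).
\end{equation}
Returning to \eqref{h1}, we find
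\[
|(v,\zeta)|\leq Cr^{-1/2}X\|\zeta\|+Cr^{-1}(\|v\|+r^{-1/2}X)\|\Delta\zeta\|.
\]
Also $\|v\|_{H^{1/2}(\Omega)}\leq CX$, because $v$ is the trace of $u_3$. By Lemma \ref{interp},
\[
\|v\|\leq Cr^{-1/2}X+Ck^2r^{-1}(\|v\|+r^{-1/2}X)+Ck^{-1/2}X\qquad(k\geq1).
\]
Take $k^2=cr$ with $c$ small. Then $\|v\|\leq Cr^{-1/4}X$, and \eqref{h2} gives $\|\Delta v\|\leq Cr^{3/4}X$. Hence $\|\nabla v\|\leq Cr^{1/4}X$. Finally $\|w\|\leq Cr^{-1}X$.
\end{proof}

\begin{lemma}\label{res}
There is $c_0\in(0,1]$ with the following property. Assume either (a) $\|\UU\|_\infty\leq c_0$ and $\vartheta\dv\UU\geq-c_0$, or hypothesis (b) of Theorem \ref{lip}. If $\re z\geq-c_0A^{-2}$ and $\int_\OO f+\int_\Omega g=0$, then \eqref{static} has a unique solution in $\HN$, and
\[
\|y\|_+\leq CA^2N.
\]
The solution operator is holomorphic in $z$ with respect to these norms.
\end{lemma}

\begin{proof}
Let $y\in\HN$ be a solution. The computation behind \eqref{energy} gives
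\begin{equation}\label{r1}
c\|u\|_{H^1}^2\leq c_0A^{-2}X^2+CNX+I(y).
\end{equation}
We next use a variant of the multiplier of \cite{Ch}, built from the Bogovski\u\i\ operator $\mathcal B$ of (F1) in the Appendix:
\[
\chi=Ew-\mathcal B(p+\dv Ew).
\]
It is well defined because $y\in\HN$. It satisfies $\dv\chi=-p$, $\gamma\chi=w$ and $\|\chi\|_{H^1}\leq CX$. By the first two equations of \eqref{static},
\[
z\chi=E(v+g)-\mathcal B(f+\dv Eg)+\mathcal B\dv(u-Ev+\vartheta p\UU).
\]
The field in the last term has zero normal trace, by \eqref{Tid}. So (F1) gives $|z|\|\chi\|\leq CAX$, and also $|z|\|w\|\leq CX$. Testing \eqref{static} with $\chi$, we get
\[
\|p\|^2+\|\Delta w\|^2\leq CA\|u\|_{H^1}X+CNX+|(b\cdot\nabla v,w)|.
\]
Since $\|v\|\leq C\|u\|_{H^1}$, Young's inequality yields
\begin{equation}\label{r2}
X^2\leq CA^2\|u\|_{H^1}^2+CN^2+C|(b\cdot\nabla v,w)|.
\end{equation}

In case (a), Lemma \ref{hidden} bounds both $I(y)$ and $|(b\cdot\nabla v,w)|$ from above by $Cc_0X^2$. In case (b), integration by parts gives
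\[
I(y)\leq c_0A^{-2}X^2+Cc_0\|u\|_{H^1}^2,\qquad|(b\cdot\nabla v,w)|\leq CA\|u\|_{H^1}X.
\]
In both cases \eqref{r1} and \eqref{r2} give $X^2\leq Cc_0X^2+CA^2NX$ for small $c_0$. This proves the estimate and uniqueness.

In particular the resolvent of $\GG_\vartheta|_{\HN}$ is uniformly bounded wherever it exists in the half-plane. It exists for large real $z$, so by connectedness it exists throughout. For general data, let $y_*\in\HN$ be the solution at a large real $z_*$, given by Lemma \ref{gen}. Then $y=y_*+(z_*-z)(z-\GG_\vartheta|_{\HN})^{-1}y_*$ solves \eqref{static} and is holomorphic in $z$.
\end{proof}

Theorem \ref{lip} follows from Lemma \ref{res} with $\vartheta=1$ and the Gearhart--Pr\"uss theorem (F4).

\subsection{Reduction to Damped Transport}

We prove Theorem \ref{crit}(i). Fix $\tau>0$ and let $y_n(0)\rightharpoonup0$ in $\HH$. We must show that the corresponding solutions satisfy
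\begin{equation}\label{goal}
y_n(\tau)-[e^{(T-\kappa)\tau}p_n(0),0,0,0]\to0\quad\text{in }\HH.
\end{equation}
By density we may take $y_n(0)\in D(\GG)$. We drop the index $n$. In this subsection constants may depend on $\UU$, $\tau$ and the bound of the sequence. By \eqref{energy}, $y$ is bounded in $C([0,\tau];\HH)$ and $u$ is bounded in $L^2(0,\tau;\mathbf H^1)$. Moreover $y(t)\rightharpoonup0$ for every $t$. Hence any compact operator applied to $y(t)$ gives a sequence tending to zero, both pointwise and in $L^2(0,\tau)$.

\medskip\noindent\textbf{STEP 1: Flow and plate variables.} The last observation gives $u\to0$ in $L^2(0,\tau;\mathbf H^{-1})$. By Ehrling's lemma, $u\to0$ in $L^2(0,\tau;\mathbf H^{3/4})$, and so $v\to0$ in $L^2(0,\tau;L^2)$. Also $\|w\|_{H^1}\to0$ pointwise and in $L^2(0,\tau)$. The test field $Ew$ gives
\[
\int_0^\tau\|\Delta w\|^2\leq\Big|\big[(u,Ew)+(v,w)\big]_0^\tau\Big|+C\int_0^\tau\big(\|u\|^2+\|v\|^2+\|y\|_+\|w\|_{H^1}\big)\to0.
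\]

\noindent\textbf{STEP 2: The corrected energy.} Let $\tilde y=y-\Lambda p=[0,\tilde u,\tilde w,v]$, $\mathcal E=\|\tilde y\|_\HH^2$ and $\psi=\Psi p$. The maps sending $p$ to $\nabla\psi\in\mathbf L^2$, to $Wp\in H_0^2$ and to $\rho_p\in[\mathbf H^1]'$ are compact. With Step 1, this gives $\int_0^\tau(\mathcal E+\|\rho_p\|^2)\to0$.

For $\varphi\in H^1(\OO)$ we have $(p_t,\varphi)=(p\UU+u,\nabla\varphi)-(v,\varphi|_\Omega)$. Therefore $\|\psi_t\|_{H^1}+\|\Delta Wp_t\|\leq C$. By Lemma \ref{corr},
\[
(\tilde u_t,\chi)+(v_t,\gamma\chi)+Q(\tilde y,\chi)=-(\nabla\psi_t+\UU\cdot\nabla\nabla\psi,\chi)-\rho_p(\chi),\qquad v=\tilde w_t+Wp_t.
\]
Take $\chi=\tilde u$. Since $\mathcal E$ is bounded, we obtain
\[
\mathcal E'+c\|\tilde u\|_{H^1}^2\leq C\big(\mathcal E^{1/2}+\|\rho_p\|^2\big).
\]
Multiplying by $t$ and integrating, we find $\tau\mathcal E(\tau)+c\int_0^\tau t\|\tilde u\|_{H^1}^2\,dt\to0$. As $\tilde u$ is bounded in $L^2(0,\tau;\mathbf H^1)$, it follows that $\int_0^\tau\|\tilde u\|_{H^1}\to0$.

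\medskip\noindent\textbf{STEP 3: The pressure.} The pressure equation now reads
\[
p_t=(T-\kappa)p+\kappa p_\OO-\dv\tilde u,
\]
and its forcing tends to zero in $L^1(0,\tau;L^2)$. Duhamel's formula gives the first component of \eqref{goal}. The others follow from $\mathcal E(\tau)\to0$ and the compactness of $\nabla\Psi$ and $W$.

\medskip\noindent\textbf{STEP 4: The lower bound.} Real functions $f_1,f_2$ satisfy $f_1f_2=0$ exactly when $\|f_1\pm f_2\|_1=\|f_1\|_1+\|f_2\|_1$ for both signs. By Lemma \ref{transport}, $e^{T\tau}$ preserves this relation. For real $p^0\in L^2(\OO)$ put $p_n^0=\operatorname{sgn}(\sin nx_1)\,p^0$. Then $p_n^0\rightharpoonup0$, $\|p_n^0\|=\|p^0\|$ and $|e^{T\tau}p_n^0|=|e^{T\tau}p^0|$ a.e. Apply \eqref{goal} to the data $[p_n^0-(p_n^0)_\OO,0,0,0]\in\HN$. This gives $\|Z(\tau)\|\|p^0\|\geq\|e^{(T-\kappa)\tau}p^0\|$. The norm of a real operator can be computed on real functions, so $\|Z(\tau)\|\geq m(\tau)$. \qed

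\subsection{Boundedness up to the Threshold}

We prove Theorem \ref{crit}(ii). Both ``only if'' statements follow from part (i). Put
\[
q=49/25,\qquad\delta=\min\{\kappa/200,\,c_0/4\},\qquad\Pi=\{\re z>-\delta\},\qquad\varepsilon=\|\UU\|_\infty,
\]
and take $\varepsilon_0\leq c_0$. Lemma \ref{res} then applies on $\Pi$ with $\vartheta=0$, whatever the size of $\dv\UU$.

\medskip\noindent\textbf{STEP 1: Decay in $L^q$.} H\"older's inequality gives $\|\cdot\|_q\leq\|\cdot\|_1^{1/49}\|\cdot\|_2^{48/49}$. With Lemma \ref{transport} and the hypothesis on $m$, this yields
\[
\|e^{(T-\kappa)t}h\|_q\leq CMe^{-\kappa t/100}\|h\|\qquad(h\in L^2(\OO)).
\]
Taking Laplace transforms, we see that
\[
R(z)=(z+\kappa-T)^{-1}\qquad\text{and}\qquad J(z)=R(z)-(z+\kappa)^{-1}
\]
extend holomorphically to $\Pi$ as maps $L^2\to L^q$, with norm at most $CM$. For large $\re z$ we have $(z+\kappa)J(z)=TR(z)$. By \eqref{Tid} and analytic continuation,
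\begin{equation}\label{J}
(z+\kappa)(J(z)h,\varphi)=(\UU R(z)h,\nabla\varphi)\qquad(z\in\Pi,\ \varphi\in C^\infty(\overline\OO)).
\end{equation}

\noindent\textbf{STEP 2: The feedback operator.} Let $z\in\Pi$, $h\in L^2(\OO)$, $p_1=J(z)h$ and $\psi=\Psi p_1$. By \eqref{J}, $p_1$ has mean zero. Lemma \ref{lq}, and (F2) applied to \eqref{J}, give respectively
\begin{equation}\label{psi}
\|\psi\|_{W^{2,3/2}}\leq CM\|h\|,\qquad(1+|z|)\|\psi\|_{W^{1,3/2}}\leq C\varepsilon M\|h\|.
\end{equation}
The trace maps $W^{1,3/2}(\OO)$ into $L^2(\partial\OO)$. So \eqref{W} and the multiplicative trace inequality give
\begin{gather*}
(1+|z|)\big(\|\Delta Wp_1\|+|c_{p_1}|\big)\leq C\varepsilon M\|h\|,\\
\|\nabla\psi\|_{L^{3/2}(\partial\OO)}\leq C\|\nabla\psi\|_{3/2}^{1/3}\|\nabla\psi\|_{W^{1,3/2}}^{2/3}\leq C\varepsilon^{1/3}M\|h\|.
\end{gather*}
Consider the data
\begin{equation}\label{data}
f=0,\qquad g=-zWp_1,\qquad\ell(\chi)=-(z\nabla\psi+\UU\cdot\nabla\nabla\psi,\chi)-\rho_{p_1}(\chi),
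\end{equation}
where $\rho_{p_1}$ is defined by the formula in Lemma \ref{corr}. Functions in $H^1(\OO)$ belong to $L^3(\OO)$ and have traces in $L^3(\partial\OO)$. Hence these data satisfy $N\leq C\varepsilon^{1/3}M\|h\|$, and $\int_\Omega g=0$.

Let $\mathcal F(z)h\in\HN$ be the solution of \eqref{static} with $\vartheta=0$ and data \eqref{data}. By Lemma \ref{res}, $\mathcal F$ is holomorphic on $\Pi$ and $\|\mathcal F(z)h\|_+\leq C\varepsilon_0^{1/3}\|h\|$. Let
\[
\Theta y=\kappa p-\dv u
\]
be the effective viscous flux. We fix $\varepsilon_0$ so small that $\|\Theta\mathcal F(z)\|_{\mathcal L(L^2)}\leq\frac12$ on $\Pi$.

\medskip\noindent\textbf{STEP 3: Continuation of the flux.} Let $\re z$ be large, $y^*=[p^*,u^*,w^*,v^*]\in\HN$ and $y=(z-\GG)^{-1}y^*$. Put $h=p^*+\Theta y$. The pressure equation says that $p=R(z)h$. Define
\[
p_1=J(z)h=(z+\kappa)^{-1}Tp,\qquad y_2=y-\Lambda p_1\in\HN\cap\mathcal Y.
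\]
Since $\dv\nabla\Psi p_1=\kappa p_1$, we have $\Theta y_2=\Theta y$, and the first two components of $y_2$ satisfy
\[
zp_2+\dv u_2=zp+\dv u-(z+\kappa)p_1=p^*.
\]
The transport term has thus been removed. By Lemma \ref{corr}, the other two equations of \eqref{static} hold for $y_2$ with \eqref{data} added to the data. Uniqueness in Lemma \ref{res} gives
\[
y_2=R_0(z)y^*+\mathcal F(z)h,\qquad R_0(z):=(z-\GG_0|_{\HN})^{-1}.
\]
Consequently
\begin{equation}\label{transfer}
\begin{aligned}
h&=(I-\Theta\mathcal F(z))^{-1}\big(p^*+\Theta R_0(z)y^*\big),\\
y-\Lambda p&=R_0(z)y^*+\mathcal F(z)h-(z+\kappa)^{-1}\Lambda h.
\end{aligned}
\end{equation}
Therefore the maps $y^*\mapsto h\in L^2(\OO)$ and $y^*\mapsto y-\Lambda p\in\HH$ extend to bounded holomorphic operator functions on $\Pi$. No such claim is made for $p$ itself.

\medskip\noindent\textbf{STEP 4: Return to the time domain.} Let $y^0\in D(\GG)\cap\HN$ have norm one. Let $\theta$ be smooth, with $\theta=0$ near $t=0$ and $\theta=1$ for $t\geq1$. Then $y(t)=\theta(t)Z(t)y^0$ solves $y'=\GG y+y^*$, $y(0)=0$, where $y^*(t)=\theta'(t)Z(t)y^0$ is supported in $[0,1]$.

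Put $h(t)=p^*(t)+\Theta y(t)$. The Laplace transforms of these functions obey \eqref{transfer} for large $\re z$. The Paley--Wiener theorem for Hilbert space valued functions now gives
\begin{equation}\label{PW}
\int_0^\infty e^{2\delta t}\big(\|h(t)\|^2+\|y(t)-\Lambda p(t)\|_\HH^2\big)\,dt\leq C_\UU.
\end{equation}
Let $\mu(t)=\sup_{0\leq s\leq t}e^{-\delta(t-s)/2}m(s)$. Since $p'=(T-\kappa)p+h$ and $p(0)=0$,
\[
\|p(t)\|\leq\int_0^tm(t-s)\|h(s)\|\,ds\leq\mu(t)\int_0^te^{\delta s/2}\|h(s)\|\,ds\leq C_\UU\mu(t).
\]
The function $e^{\delta t/2}\mu(t)$ is nondecreasing and at least one. For $t\geq2$, the semigroup property and \eqref{PW} therefore give
\[
\|Z(t)y^0\|_\HH\leq C_\UU\int_{t-1}^t\big(\|p(s)\|+\|y(s)-\Lambda p(s)\|_\HH\big)\,ds\leq C_\UU\mu(t).
\]
By density, $\|Z(t)\|\leq C_\UU\mu(t)$. If $m$ is bounded, so is $\mu$. If $m(t)\to0$, then $m$ decays exponentially because it is submultiplicative, and so does $\mu$. This proves Theorems \ref{crit} and \ref{main}. \qed

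\begin{remark}
Theorem \ref{main} and Theorem \ref{lip}(a) also hold for the model of \cite{Gstrong}, in which $(u\cdot\nabla\UU,\chi)$ is added to $Q$. Indeed, integration by parts gives
\[
|(u\cdot\nabla\UU,u)|\leq C\|\UU\|_\infty\|u\|\|u\|_{H^1},\qquad
|(u\cdot\nabla\UU,\chi)|\leq C\|\UU\|_\infty\|u\|_{W^{1,3/2}}\|\chi\|_{H^1}.
\]
The first bound preserves Lemma \ref{gen}. By the second, the new term can be put into $\ell$ and absorbed in Lemma \ref{res}(a). By \eqref{psi}, it adds at most $C\varepsilon M\|h\|$ to the norm of \eqref{data}.
\end{remark}

\subsection{Optimality of the Hypotheses}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Let $\theta:[0,\infty)\to[0,1]$ be smooth and nonincreasing, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For $x_0\in\OO$ and small $r>0$ put
\begin{equation}\label{sink}
\UU(x)=-\frac d3\,\theta(s)(x-x_0),\qquad s=|x-x_0|/r.
\end{equation}
Then $\|\UU\|_\infty\leq dr/3$ and $\dv\UU=-d\theta(s)-\frac d3s\theta'(s)\geq-d$, with equality at the fixed point $x_0$. By \eqref{mflow}, $m(t)=e^{(d/2-\kappa)t}$. Now apply Theorem \ref{crit}(i).
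\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
\textbf{STEP 1: Elimination of the flow.} Let $\dv\UU=0$ and $\re z>0$. The form
\[
a_{\UU,z}(u,\chi)=z(u,\chi)+a(u,\chi)+(\UU\cdot\nabla u,\chi)+((z-T)^{-1}\dv u,\dv\chi)
\]
satisfies $\re a_{\UU,z}(u,u)\geq a(u,u)$. Its norm on $\mathbf H^1(\OO)$ is at most $C(A+|z|+1/\re z)$. For $v\in H_0^1(\Omega)$ let $u_v\in Ev+\mathbf V_0$ solve $a_{\UU,z}(u_v,\chi)=0$ for all $\chi\in\mathbf V_0$. Define $\mathcal N_\UU(z):H_0^1(\Omega)\to H^{-1}(\Omega)$ by $[\mathcal N_\UU(z)v](\zeta)=a_{\UU,z}(u_v,E\zeta)$. Then
\[
\mathcal P_\UU(z)=z+z^{-1}\Delta^2+\mathcal N_\UU(z)-b\cdot\nabla:\ H_0^2(\Omega)\to H^{-2}(\Omega)
\]
is holomorphic, and is Fredholm of index zero. If $\mathcal P_\UU(z)v=0$ with $v\neq0$, then $[-(z-T)^{-1}\dv u_v,\,u_v,\,v/z,\,v]$ is an eigenvector of $\GG$ for the eigenvalue $z$. It lies in $\HN$ since $z\neq0$.

\medskip\noindent\textbf{STEP 2: The field on the plate.} The operator $L=z_0+z_0^{-1}\Delta^2+\mathcal N_0(z_0)$ is real, symmetric and coercive. Let $G(x,x')=(L^{-1}\delta_{x'})(x)$ be its symmetric Green function. The map $x'\mapsto\delta_{x'}$ is continuous into $H^{-3/2}(\mathbb R^2)$, and $\mathcal N_0(z_0)$ has range in $H^{-1}(\Omega)$. By interior regularity for $\Delta^2$, the map $x'\mapsto G(\cdot,x')$ is continuous into $H^{5/2}_{\rm loc}(\Omega)\subset C^1(\Omega)$. By symmetry $G\in C^1(\Omega\times\Omega)$, and the gradient of $x\mapsto G(x,x)$ is $2(\nabla_xG)(x,x)$.

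Now $G(x,x)$ is comparable to $\|\delta_x\|_{H^{-2}(\Omega)}^2$. This is positive, and it tends to zero at $\partial\Omega$ because $H_0^2$ embeds in a H\"older space. So $G(x,x)$ is not constant. There are thus a disc $B\Subset\Omega$ and a vector $e\in\mathbb R^2$ with $e\cdot\nabla_xG>0$ on $B\times B$. Choose a nonzero $f\in C_0^\infty(B)$ with $f\geq0$, and put
\[
v_0=L^{-1}f,\qquad b_0=\frac{f}{e\cdot\nabla v_0}\,e.
\]
The denominator is positive on $B$, so $b_0$ is continuous with compact support in $B$. The operator
\[
\mathcal P(z)=z+z^{-1}\Delta^2+\mathcal N_0(z)-b_0\cdot\nabla
\]
satisfies $\mathcal P(z_0)v_0=0$. It is coercive for large real $z$, since $\|\nabla v\|\|v\|\leq z^{-1/2}(z\|v\|^2+z^{-1}\|\Delta v\|^2)$. By the analytic Fredholm theorem, $\mathcal P$ is invertible on some circle about $z_0$ of radius less than $\min\{\varepsilon,z_0\}$.

\medskip\noindent\textbf{STEP 3: A thin solenoidal extension.} Take real $b_n\in C_0^\infty(B)^2$ converging uniformly to $b_0$, and $\tau_n\downarrow0$ with $\tau_n\|\dv b_n\|_\infty\leq1$. Let $\xi\in C_0^\infty(-1,1)$ be real, with $\xi(0)=0$ and $\xi'(0)=1$. For large $n$ the field
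\[
\UU_n=\big[\xi'(x_3/\tau_n)\,b_n(x_1,x_2),\ -\tau_n\xi(x_3/\tau_n)\dv b_n(x_1,x_2)\big]
\]
is smooth, solenoidal and admissible, with trace $b_n$ on $\Omega$. These fields are uniformly bounded, and they vanish on any given compact subset of $\OO$ for large $n$. Hence $(z-T_n)^{-1}\to z^{-1}$ strongly, as one checks on $C_0^\infty(\OO)$.

It follows that $a_{\UU_n,z}(u,\cdot)\to a_{0,z}(u,\cdot)$ in $[\mathbf H^1]'$ for each $u$. By uniform coercivity, $\mathcal N_{\UU_n}(z)\to\mathcal N_0(z)$ strongly. Since $H_0^2\subset H_0^1$ is compact, $\mathcal P_{\UU_n}(z)\to\mathcal P(z)$ in norm. By Vitali's theorem this holds locally uniformly in $z$.

For large $n$ the inverses $\mathcal P_{\UU_n}^{-1}$ are therefore uniformly bounded on the circle. If they existed throughout the enclosed disc for infinitely many $n$, the maximum principle would give $\|\Delta v_0\|\leq\text{const}\cdot\|\mathcal P_{\UU_n}(z_0)v_0\|_{H^{-2}}\to0$. This is false, so Step 1 provides the eigenvalue.
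\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(iii)]
Choose coordinates in which the given point is $0$ and the wedge is $\Gamma=\{0<\phi<\omega\}$, in cylindrical coordinates $(\varrho,\phi,x_3)$.

\medskip\noindent\textbf{STEP 1: Relaxation is slower on the wedge.} Let
\[
\dot V=\{u\in\mathbf L^6(\Gamma):\nabla u\in L^2(\Gamma),\ u\cdot\nn=0\},
\]
with norm $\|\nabla u\|$. Fields of bounded support are dense, and the proof of Lemma \ref{null} applies to them with $K=0$. Thus $\int_\Gamma\partial_iu_j\partial_j\bar u_i=\|\dv u\|^2$ on $\dot V$, and
\[
(\sigma(u),\epsilon(u))=\nu\|\nabla u\|^2+(\nu+\lambda)\|\dv u\|^2=\nu\|\curl u\|^2+\kappa^{-1}\|\dv u\|^2.
\]
For $p\in L^2(\Gamma)$ let $u_p\in\dot V$ solve $(\sigma(u_p),\epsilon(\chi))=(p,\dv\chi)$ for all $\chi\in\dot V$, and put $\mathcal Cp=\dv u_p$. The operator $\mathcal C$ is bounded and self-adjoint, commutes with dilations, and satisfies
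\[
(\mathcal Cp,p)=\kappa^{-1}\|\mathcal Cp\|^2+\nu\|\curl u_p\|^2.
\]
We claim that the bottom $\kappa'\geq0$ of its spectrum is less than $\kappa$. Otherwise this identity forces $\mathcal C=\kappa$ and $\curl u_p=0$ for all $p$.

With $\theta$ as in \eqref{sink}, let $\psi=\theta(|x|)\varrho^{\pi/\omega}\cos(\pi\phi/\omega)$. Then $\psi,\partial_3\psi\in H^1(\Gamma)$, $\Delta\psi\in L^2(\Gamma)$ and $\partial_\nn\psi=0$, but $\psi\notin H^2(\Gamma)$. Take $p=\kappa^{-1}\Delta\psi$ and $F=u_p-\nabla\psi$. Then $\curl F=0$, and $(F,\nabla\varphi)=0$ for all $\varphi\in C_0^\infty(\mathbb R^3)$. Replacing $\varphi$ by $\partial_3\varphi$, we see that $\nabla F_3=\partial_3F\in\mathbf L^2$ is also orthogonal to these gradients. Since $F_3\in L^6$, density gives $\partial_3F=0$. But $F$ is in $\mathbf L^6$ outside a bounded set, so $F=0$. This contradicts $\psi\notin H^2(\Gamma)$ and proves the claim.

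\medskip\noindent\textbf{STEP 2: Rescaling.} Fix $d\in(2\kappa',2\kappa)$ and take \eqref{sink} with $x_0=0$ and $r$ small. This field is tangent to the faces, so it is admissible. Suppose that $\|Z(t)\|\leq M_0$ for all $t$. Let $P^0\in L^2(\Gamma)$ have bounded support and integral zero; such functions are dense. For large $n$, let $p_n,u_n$ be the flow components of the solution with data $[n^{3/2}P^0(nx),0,0,0]$, and set
\[
P_n(t,x)=n^{-3/2}p_n(t,x/n),\qquad V_n(t,x)=n^{-1/2}u_n(t,x/n).
\]
These scalings preserve $\|p\|$, $\|\nabla u\|$ and $\|u\|_6$. By \eqref{energy}, a subsequence converges weakly on bounded sets to limits $P,V$, with $\|P(t)\|\leq M_0\|P^0\|$ a.e. and $V\in L^2_{\rm loc}([0,\infty);\dot V)$.

Test the flow equation with $n^{1/2}\xi(t)\chi(nx)$, where $\xi\in C_0^\infty(0,\infty)$ and $\chi\in\dot V$ has bounded support. This field is $O(1/n)$ in $\mathbf L^2$, so the terms $u_t$, $\UU\cdot\nabla u$ and $\eta u$ disappear in the limit. Hence $\dv V=\mathcal CP$, and the pressure equation becomes
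\[
P_t-\frac d3\dv(xP)+\mathcal CP=0,\qquad P(0)=P^0,
\]
in the sense of distributions. The function $\tilde P(t,x)=e^{-dt}P(t,e^{-dt/3}x)$ solves $\tilde P_t=-\mathcal C\tilde P$. Therefore
\[
e^{dt/2}\|e^{-\mathcal Ct}P^0\|=\|P(t)\|\leq M_0\|P^0\|.
\]
By density, $e^{(d/2-\kappa')t}\leq M_0$ for all $t$, which is impossible.
\end{proof}

\section{Appendix}

We use the following known results. The first three hold on every bounded Lipschitz domain $D$.

\begin{itemize}
\item[(F1)] There is a bounded linear map $\mathcal B$ from the mean zero functions in $L^2(D)$ to $\mathbf H_0^1(D)$ with $\dv\mathcal Bf=f$. It satisfies $\|\mathcal B\dv F\|\leq C\|F\|$ whenever $F$ and $\dv F$ are square integrable and $F\cdot\nn=0$ \cite[Theorem 10.11]{FN}.

\item[(F2)] The Helmholtz decomposition holds in $\mathbf L^{3/2}(D)$ \cite[Theorem 11.1]{FMM}. Thus, if $\psi\in W^{1,3/2}(D)$ and $(\nabla\psi,\nabla\varphi)=(F,\nabla\varphi)$ for all $\varphi\in C^\infty(\overline D)$, then $\|\nabla\psi\|_{3/2}\leq C\|F\|_{3/2}$.

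\item[(F3)] There is one extension operator which is bounded from the restriction space $H^s(D)$ to $H^s(\mathbb R^n)$ for all real $s$ \cite{Ry}. For $j=1,2$, the space $H^{-j}(D)$ is the dual of $H_0^j(D)$.

\item[(F4)] A $C_0$-semigroup on a Hilbert space is exponentially stable if the resolvent of its generator exists and is bounded on $\re z>0$ \cite[Theorem V.1.11]{EN}.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{transport}]
We use renormalization \cite{DL}; for related results up to the boundary see \cite{CDIN}. It suffices to treat real $p\in D(T)$. Put $g=-Tp-p\dv\UU$, so that $g=\UU\cdot\nabla p$ in distributions. Since $\UU\in\mathbf H^1$ and $p\in L^2$, the commutator lemma \cite[Lemma II.1]{DL} gives $\UU\cdot\nabla p_k\to g$ in $L^1_{\rm loc}(\OO)$ for mollifications $p_k$ of $p$. Hence
\begin{equation}\label{renorm}
-\int_\OO\beta(p)\,\UU\cdot\nabla\varphi=\int_\OO\big(\beta'(p)g+\beta(p)\dv\UU\big)\varphi
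\end{equation}
for $\beta\in C^1$ with $\beta,\beta'$ bounded, and for Lipschitz $\varphi$ with compact support in $\OO$.

To reach $\varphi\in C^\infty(\overline\OO)$, localize to a chart in which $\OO=\{s>0\}$, where $s=x_3-l(x')$ and $l$ is Lipschitz. Multiply $\varphi$ by $\min\{1,(s/\tau-1)_+\}$. Since $\UU(x',l(x'))\cdot\nabla s=0$ a.e., the additional term is bounded by a constant times
\[
\frac1\tau\int_\tau^{2\tau}\!\!\int|\UU(x',l(x')+s)-\UU(x',l(x'))|\,dx'\,ds\leq\int_{\{0<s<2\tau\}}|\nabla\UU|,
\]
which tends to zero with $\tau$. So \eqref{renorm} holds for $\varphi\in C^\infty(\overline\OO)$. By truncation it extends to all $\beta\in C^1$ with $|\beta'(s)|\leq C(1+|s|)$. The choices $\beta(s)=s$, and $\beta(s)=s^2$ with $\varphi=1$, give \eqref{Tid}.

The operator $T$ is closed, and $T-z$ is dissipative for $z\geq\frac12\|\dv\UU\|_\infty$. Let $z$ be larger than this number, and let $h$ be orthogonal to the closed range of $z-T$. Testing with $C_0^\infty(\OO)$ gives $h\in D(T)$ and $Th=-(z+\dv\UU)h$. Then \eqref{Tid} gives $h=0$. So $T$ is a generator.

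Finally take $\beta(s)=(s^2+\tau^2)^{1/2}$ and $\varphi=1$. For $p(t)=e^{Tt}p(0)$ with $p(0)\in D(T)$, we get
\[
\Big|\frac d{dt}\int_\OO\beta(p)\Big|=\Big|\int_\OO\big(\beta(p)-p\beta'(p)\big)\dv\UU\Big|\leq\tau\|\dv\UU\|_1.
\]
Letting $\tau\to0$ and using density, we obtain conservation of the $L^1$-norm.
\end{proof}

\begin{lemma}\label{interp}
Let $D$ be $\OO$ or $\Omega$, $j\in\{1,2\}$, $s\in\{\frac12,1\}$ and $h\in H^s(D)$. If $|(h,\zeta)|\leq\alpha\|\zeta\|+\beta\|\zeta\|_{H^j}$ for all $\zeta\in H_0^j(D)$, then
\[
\|h\|\leq C\big(\alpha+k^j\beta+k^{-s}\|h\|_{H^s}\big)\qquad(k\geq1).
\]
\end{lemma}

\begin{proof}
By Hahn--Banach, $h=h_1+h_2$ with $\|h_1\|\leq\alpha$ and $\|h_2\|_{H^{-j}}\leq C\beta$. Extend by (F3) and take Fourier transforms. Use this decomposition for frequencies below $k$, and the $H^s$-norm for those above $k$.
\end{proof}

The next identity is of a classical type; compare \cite[Section 3.1]{Gr} and \cite{CD}.

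\begin{lemma}\label{null}
Let Condition \ref{cond}(i) hold. For $F\in\mathbf V_0$ and $\chi\in\VV$,
\[
\int_\OO\partial_iF_j\,\partial_j\bar\chi_i=(\dv F,\dv\chi)+([F_1,F_2]|_\Omega,\nabla\gamma\chi)-\langle KF,\chi\rangle_{\partial\OO}.
\]
\end{lemma}

\begin{proof}
First let $F$ be of class $C^1$ and vanish near $\Sigma$. For any smooth $\chi$, the divergence theorem applied to $(F\cdot\nabla)\bar\chi-F\dv\bar\chi$ gives
\[
\int_\OO\partial_iF_j\,\partial_j\bar\chi_i-(\dv F,\dv\chi)=\int_{\partial\OO}\nn\cdot(F\cdot\nabla)\bar\chi=-\langle\dv_{\rm tan}F,\chi\cdot\nn\rangle_{\partial\OO}-\langle KF,\chi\rangle_{\partial\OO}.
\]
The equality of the outer terms extends to $\chi\in\mathbf H^1(\OO)$. For $\chi\in\VV$, an integration by parts on $\Omega$ gives the claim.

It remains to see that such $F$ are dense in $\mathbf V_0$. The truncations $F\min\{1,k/|F|\}$ are tangent and converge to $F$, so we may assume that $F$ is bounded. A compact set of finite length has zero $H^1(\mathbb R^3)$-capacity \cite[Section 4.7]{EG}. Multiplying by scalar cutoffs, we may thus assume that $F$ vanishes near $\Sigma$. Choose $\tilde\nn\in C^1(\mathbb R^3)^3$ equal to $\nn$ on $\partial\OO$ near the support of $F$. Take smooth $F^k\to F$ and $g^k\in C_0^\infty(\OO)$ with $g^k\to F\cdot\tilde\nn\in H_0^1(\OO)$, all supported near that support. Then the fields $F^k+(g^k-F^k\cdot\tilde\nn)\tilde\nn$ are of the required kind and converge to $F$.
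\end{proof}

\begin{lemma}\label{lq}
Let Condition \ref{cond}(ii) hold and let $q=49/25$. Then $\Psi:L^q(\OO)\to W^{2,3/2}(\OO)$ is bounded.
\end{lemma}

\begin{proof}
For $p\in L^2(\OO)$ and $0<\tau\leq1$ we have
\begin{equation}\label{strip}
\|\nabla^2\Psi p\|_{3/2}\leq C\big(\tau^{1/6}\|p\|_2+\tau^{-2}\|p\|_{3/2}\big).
\end{equation}
Indeed, on the boundary strip of width $\tau$ we use H\"older's inequality and the $H^2$ estimate. Elsewhere we apply the Calder\'on--Zygmund inequality to $\Psi p$ times a cutoff at scale $\tau$, together with $\|\Psi p\|_{H^1}\leq C\|p\|_{3/2}$.

Now let $\|p\|_q=1$. Let $p_0$ be the part of $p$ where $|p|\leq1$, and for $j\geq1$ let $p_j$ be the part where $2^{j-1}<|p|\leq2^j$. Then $\|p_j\|_2\leq C2^{j/50}$ and $\|p_j\|_{3/2}\leq C2^{-23j/75}$. Apply \eqref{strip} to $p_j$ with $\tau=2^{-j/7}$. The resulting bounds are summable, since $\frac1{42}>\frac1{50}$ and $\frac27<\frac{23}{75}$.
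\end{proof}

\end{document}
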